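\documentclass[12pt]{amsproc}
\usepackage{amssymb}
\def\R{{\mathbb R}}
\def\T{{\mathbb T}}
\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\CS{{\mathcal S}_{\beta}}
\def\W{{\mathcal W}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[MSF wavelets on solenoids]
{An elementary proof of the characterization of MSF wavelets on solenoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Baggett, Merrill, Packer and Ramsay characterized the generalized MSF wavelets on a solenoid, both by the atoms of the fiber measures and by systems of imprimitivity for a Baumslag-Solitar group. We derive both characterizations from one short lemma, whose main step is to cancel the wavelet from a countable family of identities. Neither direct integrals of Hilbert spaces nor approximation of multiplication operators is needed. We also recover the contrast between classical and fractal filters, and construct a generalized MSF wavelet for every filter whose fiber measures are purely atomic.
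\end{abstract}

\maketitle

\section{Introduction}

Fix integers $N_1,\dots,N_d\geq 2$, and put $A=\operatorname{diag}(N_1,\dots,N_d)$ and $N=\det A$. Write $e:\R^d\to\T^d$ for the map $e(t)=(e^{2\pi it_1},\dots,e^{2\pi it_d})$, and $\beta$ for the endomorphism of $\T^d$ with $\beta(e(t))=e(At)$. The backward orbits of $\beta$ form the solenoid
$$\CS=\{\omega=(z_0,z_1,\dots):\ z_n\in\T^d,\ \beta(z_{n+1})=z_n\}.$$
By work of Dutkay and Jorgensen \cite{DJ}, Dutkay \cite{Dut}, and Baggett, Larsen, Packer, Raeburn and Ramsay \cite{BLPRR}, a filter on $\T^d$ determines a probability measure $\tau$ on $\CS$. The space $L^2(\CS,\tau)$ serves as a frequency domain, both for wavelets on $\R^d$ and for wavelets on the inflated fractals of \cite{DJfrac}.

Baggett, Merrill, Packer and Ramsay \cite{BMPR} introduced minimally supported frequency (MSF) wavelets in this space, and their main result characterizes them in two ways. A suitably normalized function is a generalized MSF wavelet exactly when its support tiles $\CS$ under the shift and reduces to a single atom in almost every fiber over $\T^d$ \cite[Theorem 3.7]{BMPR}. A wavelet is of this kind exactly when its wavelet subspaces are invariant under $A$-adic translations, or equivalently form a system of imprimitivity \cite[Theorems 4.1 and 4.2]{BMPR}. They prove the first statement with Mackey's theorem on iterated direct integrals of Hilbert spaces. For the second they adapt an argument of Weber \cite[Theorem 5]{Web}, which passes from characters to continuous multipliers, then to bounded multipliers, and ends with a truncation. We know of no other proofs in the solenoid setting.

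Both arguments can be replaced by the following observation. Every element of the wavelet subspace generated by $g$ has the form $h(z_0)g$. If that subspace is invariant under $A$-adic translations, it contains the product of $g$ with each coordinate of each $z_n$. Cancelling $g$, we find that $z_0$ determines $\omega$ on the support of $g$. Thus the support has one point in each fiber, and so every function on it is a function of $z_0$ times $g$. The ingredients are familiar on $\R^d$. The description of singly generated subspaces goes back to de Boor, DeVore and Ron \cite{BDR}, and Weber uses such a cancellation to study invariance under $2^{-n}\Z$ in \cite[Section 3]{Web}; see also \cite{ACHKM}. Our point is that on the solenoid this step is enough for both characterizations.

Section \ref{measures} builds $\tau$ from its fiber measures, and shows that these are purely atomic for classical filters and have no atoms for fractal ones. Section \ref{msf} contains the cancellation lemma and the first characterization, Theorem \ref{main}. The second, Theorem \ref{imprim}, follows in a few lines in Section \ref{bs}. The proofs use only basic measure theory and Fourier series, and no result of \cite{BMPR} is assumed.

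We add one supplement, on which the two characterizations do not depend. The introduction of \cite{BMPR} states that generalized MSF wavelets exist precisely when the fiber measures are atomic. The body of that paper yields the necessity, and illustrates the sufficiency with the Haar filter. Theorem \ref{exist} proves the sufficiency for every filter. A related result of Ionescu and Muhly \cite{IM} characterizes the existence of a scaling function by atomicity.

\section{The measure determined by a filter, and the atoms of its fiber measures}
\label{measures}

A \emph{filter} is a Borel function $m:\T^d\to\C$, nonzero almost everywhere, such that
\begin{equation}\label{filter}
\sum_{\beta(w)=z}|m(w)|^2=N
\end{equation}
for almost every $z$. Normalized Haar measure satisfies
\begin{equation}\label{haar}
\int_{\T^d}\sum_{\beta(w)=z}F(w)\,dz=N\int_{\T^d}F(w)\,dw\qquad(F\geq0).
\end{equation}
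In particular, images and preimages of null sets under $\beta$ are null. So if a property holds almost everywhere, then for almost every $z$ it holds at all iterated preimages of $z$.

Let $Z$ be the null set of those $z$ for which \eqref{filter} fails or has a zero term. Redefining $m$ to be $1$ on $\beta^{-1}(Z)$, we may assume that \emph{$m$ has no zeros and \eqref{filter} holds everywhere}. For almost every $z$, this changes no value of $m$ at an iterated preimage of $z$. Put $p=|m|^2/N$.

We use the random walk construction of \cite{DJ,Jor}. The \emph{fiber} over $z$ is the set of $\omega\in\CS$ with $z_0=z$, and a \emph{cylinder} of length $n$ in it is obtained by prescribing $z_1,\dots,z_n$. By \eqref{filter} and Kolmogorov's extension theorem, the fiber carries a unique probability measure $\nu_z$ giving each such cylinder the mass $p(z_1)\cdots p(z_n)$. For a Borel set $E\subset\CS$, the function $z\mapsto\nu_z(E)$ is Borel by the monotone class theorem, and we define
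$$\tau(E)=\int_{\T^d}\nu_z(E)\,dz.$$
Applying \eqref{haar} $n$ times gives
$$\int f(z_n)\,d\tau=\int_{\T^d} f(w)\prod_{j=0}^{n-1}|m(\beta^j(w))|^2\,dw\qquad(f\in C(\T^d)),$$
which is the defining property of the measure in \cite{BMPR}. That paper labels the points of each fiber by sequences of digits. Up to this relabeling, which we will not need, its fiber measures are the $\nu_z$.

Let $\sigma(z_0,z_1,\dots)=(z_1,z_2,\dots)$, a homeomorphism of $\CS$. Let $\Q_A=\bigcup_{n\geq0}A^{-n}\Z^d$. For $q=A^{-n}v$ with $v\in\Z^d$, put $\langle q,\omega\rangle=z_n^v$ in multi-index notation. For a Borel set $E$, let $L^2(E)$ denote the subspace of $L^2(\CS,\tau)$ of functions vanishing off $E$.

\begin{proposition}\label{operators}
The maps $\sigma^{\pm1}$ preserve $\tau$-null sets, and
$$(T_qf)(\omega)=\langle q,\omega\rangle f(\omega),\qquad (Df)(\omega)=\frac{f(\sigma\omega)}{m(z_1)}$$
define unitary operators on $L^2(\CS,\tau)$. They satisfy
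\begin{equation}\label{covariance}
DT_qD^{-1}=T_{A^{-1}q},\qquad D^jL^2(E)=L^2(\sigma^{-j}E).
\end{equation}
\end{proposition}

\begin{proof}
For Borel $f\geq0$ we have $\int f\,d\nu_z=\sum_{\beta(w)=z}p(w)\int f\circ\sigma^{-1}\,d\nu_w$, since the two sides agree on cylinders. Integrating and using \eqref{haar} gives
$$\int f\,d\tau=\int|m(z_0)|^2\,f\circ\sigma^{-1}\,d\tau.$$
As $m$ has no zeros, null sets are preserved and $f\mapsto m(z_0)\,f\circ\sigma^{-1}$ is unitary, with inverse $D$. The rest is immediate from the formulas.
\end{proof}

The mass of a point within its own fiber is
$$P(\omega)=\nu_{z_0}(\{\omega\})=\prod_{n\geq1}p(z_n).$$
We examine it for two classes of filters. The conditions defining them refer to $m$ as originally given, before the change on a null set.

The filter of an inflated fractal is $K^{-1/2}$ times a sum of $K<N$ characters, so it satisfies $\sup|m|^2<N$. By compactness, so does any continuous filter with $|m|<\sqrt N$ everywhere.

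We call $m$ \emph{classical} if $|m(1)|^2=N$, if $m$ is Lipschitz at $1$, and if Cohen's condition holds in the following form: there is a bounded set $Q\subset\R^d$ with $e(Q)=\T^d$ such that $|m|$ is bounded away from $0$ on $\bigcup_{n\geq1}e(A^{-n}Q)$. For continuous $m$, the last condition holds as soon as $m$ has no zero in the neighborhood $e(A^{-1}[-\frac12,\frac12]^d)$ of $1$.

Atomicity of the measures $\nu_z$ for low-pass filters was studied in \cite{DGH,Dut,Jor}. In \cite[Proposition 2.8]{BMPR} it is deduced from the construction of scaling functions and a support theorem of \cite{BLPRR}. It can also be seen directly.

\begin{proposition}\label{atoms}
If $\sup|m|^2<N$, then almost every $\nu_z$ has no atoms. If $m$ is classical, then almost every $\nu_z$ is purely atomic.
\end{proposition}

\begin{proof}
In the first case, on almost every fiber the factors of $P$ are bounded by a constant less than $1$, so $P=0$ there.

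Let $m$ be classical. There are constants $\delta,L>0$ such that
$$|m(e(A^{-n}t))|^2/N\geq\max(\delta,1-L2^{-n})\qquad(t\in Q,\ n\geq1).$$
The product $c$ of these lower bounds is positive. The points $(e(A^{-n}t))_{n\geq0}$, $t\in Q$, therefore provide almost every $\nu_w$ with an atom of mass at least $c$. For almost every $z$, this is true at $z$ and at all its iterated preimages. Fix such a $z$, and let $\alpha$ be the atomic part of $\nu_z$.

Given a cylinder $Y$ with initial segment $z,z_1,\dots,z_n$, continue that segment by an atom of $\nu_{z_n}$ of mass at least $c$. The resulting point of $Y$ has mass at least $c\,\nu_z(Y)$. Hence $\alpha\geq c\,\nu_z$ on finite disjoint unions of cylinders, and so on all Borel sets by the monotone class theorem. The complement of the set of atoms is $\alpha$-null, so it is $\nu_z$-null.
\end{proof}

\section{Characterizing and constructing generalized MSF wavelets}
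\label{msf}

For $g\in L^2(\CS,\tau)$ and $j\in\Z$, put
$$\W_j=\overline{\operatorname{span}}\{D^jT_vg:\ v\in\Z^d\}=D^j\W_0.$$

\begin{definition}[{\cite[Definition 3.1]{BMPR}}]\label{def}
A Borel set $E$ \emph{tiles} if the sets $\sigma^jE$, $j\in\Z$, partition $\CS$ up to $\tau$-null sets. A function $g$ is a \emph{wavelet} if $\{D^jT_vg: j\in\Z,\ v\in\Z^d\}$ is an orthonormal basis of $L^2(\CS,\tau)$. It is a \emph{generalized MSF wavelet}, with set $E$, if moreover $g=\lambda\chi_E$, where $E$ tiles and $\lambda$ is a Borel function.
\end{definition}

When $m$ comes from a multiresolution analysis of $L^2(X,\mu)$, with $X$ equal to $\R^d$ or to an inflated fractal, \cite{BMPR} applies this definition to $\psi\in L^2(X,\mu)$ by taking $g=\mathcal F\psi$. Here $\mathcal F$ is a unitary map carrying dilation and translation to $D$ and $T_v$. All statements below therefore apply to $L^2(X,\mu)$ as well.

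We start with a standard computation, whose first half is \cite[Lemma 3.3]{BMPR}.

\begin{lemma}\label{translates}
The functions $T_vg$, $v\in\Z^d$, are orthonormal if and only if
\begin{equation}\label{norm}
\int|g|^2\,d\nu_z=1\quad\text{for almost every }z.
\end{equation}
In that case $\W_0=\{h(z_0)g:\ h\in L^2(\T^d)\}$.
\end{lemma}

\begin{proof}
The inner products of $g$ with the $T_vg$ are the Fourier coefficients of the integrable function $z\mapsto\int|g|^2\,d\nu_z$. This proves the equivalence. Under \eqref{norm}, the map $h\mapsto h(z_0)g$ is an isometry on $L^2(\T^d)$ that sends $z^v$ to $T_vg$, so its range is $\W_0$.
\end{proof}

The next lemma drives both characterizations.

\begin{lemma}\label{cancel}
Let $g$ satisfy \eqref{norm}, and let $E$ be a Borel set equal to $\{g\neq0\}$ up to a null set. The following are equivalent:
\begin{enumerate}
\item[(a)] $\W_0=L^2(E)$.
\item[(b)] $\W_0$ is invariant under $T_q$ for every $q\in\Q_A$.
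\item[(c)] For almost every $z$, some point $\omega\in E$ over $z$ satisfies $\nu_z(E\setminus\{\omega\})=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) implies (b), because $T_q$ is a multiplication operator.

(b) implies (c): By Lemma \ref{translates}, for each $q$ there is a Borel function $h_q$ with $T_qg=h_q(z_0)g$. Cancel $g$. Since $\Q_A$ is countable, there is a Borel set $E_0\subset E$ with $\tau(E\setminus E_0)=0$ such that
$$\langle q,\omega\rangle=h_q(z_0)\qquad(\omega\in E_0,\ q\in\Q_A).$$
The left sides include every coordinate of every $z_n$, so $E_0$ has at most one point in each fiber. For almost every $z$ we have $\nu_z(E\setminus E_0)=0$ and, by \eqref{norm}, $\nu_z(E)>0$. This gives (c).

(c) implies (a): Clearly $\W_0\subset L^2(E)$. Given $f\in L^2(E)$, put $h(z)=\int f\overline g\,d\nu_z$. Then $h\in L^2(\T^d)$ by \eqref{norm} and the Cauchy-Schwarz inequality. For almost every $z$, the point $\omega$ in (c) satisfies $|g(\omega)|^2P(\omega)=1$ by \eqref{norm}, and so
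$$h(z)g(\omega)=f(\omega)|g(\omega)|^2P(\omega)=f(\omega).$$
Hence $f=h(z_0)g$ almost everywhere, and $f\in\W_0$.
\end{proof}

We can now prove \cite[Theorem 3.7]{BMPR}.

\begin{theorem}\label{main}
Let $E\subset\CS$ and $\lambda:\CS\to\C$ be Borel. Then $g=\lambda\chi_E$ is a generalized MSF wavelet with set $E$ if and only if
\begin{enumerate}
\item[(i)] $E$ tiles;
\item[(ii)] $\int_E|\lambda|^2\,d\nu_z=1$ for almost every $z$;
\item[(iii)] for almost every $z$, some point $\omega\in E$ over $z$ satisfies $\nu_z(\{\omega\})=\nu_z(E)$.
\end{enumerate}
In that case $\W_j=L^2(\sigma^{-j}E)$ for every $j$.
\end{theorem}

\begin{proof}
Both sides of the equivalence imply (i) and, by Lemma \ref{translates}, (ii). So assume these. Then $L^2(\CS,\tau)=\bigoplus_jD^jL^2(E)$ by \eqref{covariance}, and the $T_vg$ are an orthonormal basis of the subspace $\W_0$ of $L^2(E)$. Thus $g$ is a wavelet if and only if $\W_0=L^2(E)$.

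This equality forces $g\neq0$ almost everywhere on $E$, since it puts $\chi_E$ in $\W_0$. Condition (iii) forces the same, by (ii). Lemma \ref{cancel} therefore applies in both directions, and shows that $\W_0=L^2(E)$ is equivalent to (iii). The last assertion follows from \eqref{covariance}.
\end{proof}

We turn to existence. The construction below adapts two devices from the theory of wavelet sets in $\R^d$. One is the extraction of a scaling set from the frequency support of a scaling function, as in Bownik and Rzeszotnik \cite{BR}; we carry it out with Bellman's principle of optimality. The other is the Schr\"oder-Bernstein rearrangement of \cite{DLS,IP}.

\begin{theorem}\label{exist}
The space $L^2(\CS,\tau)$ contains a generalized MSF wavelet if and only if $\nu_z$ is purely atomic for almost every $z$.
\end{theorem}

\begin{proof}
The condition on the $\nu_z$ says that $\Omega=\{P>0\}$ has full measure. Since $P(\omega)=p(z_1)P(\sigma\omega)$, we have $\sigma\Omega=\Omega$. The set $E$ of a generalized MSF wavelet tiles, and by Theorem \ref{main}(iii) it lies in $\Omega$ up to a null set. Hence $\tau(\Omega)=1$.

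Conversely, suppose that $\tau(\Omega)=1$. We first choose a heaviest point in each fiber. The largest mass of a cylinder of length $n$ over $z$ decreases, as $n\to\infty$, to a Borel function $M(z)$ satisfying
$$P(\omega)\leq M(z_0)\leq1,\qquad M(z)=\max_{\beta(w)=z}p(w)M(w).$$
List the preimages of $z$ by $N$ fixed Borel branches of $\beta^{-1}$, and let $a(z)$ be the first that attains this maximum. Put $s(z)=(z,a(z),a^2(z),\dots)$. Iteration gives $M(z)\leq p(a(z))\cdots p(a^n(z))$ for all $n$, so $P(s(z))=M(z)$. Thus $s(z)$ has the largest mass in its fiber, and this mass is positive for almost every $z$.

The Borel set $G=s(\T^d)$ satisfies $\sigma G\subset G$, because $\sigma\circ s=s\circ a$. If $\omega\in\Omega$, the tails $P(\sigma^n\omega)$ of the product $P(\omega)$ tend to $1$. Once they exceed $\frac12$, the point $\sigma^n\omega$ is the unique heaviest point of its fiber, so it lies in $G$. On the other hand, for $n\geq0$ the set $\sigma^nG$ lies over $a^n(\T^d)$, which has Haar measure $N^{-n}$ by \eqref{haar}. The decreasing family $(\sigma^nG)_{n\in\Z}$ thus has a union of full measure and a null intersection. Consequently
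$$U=G\setminus\sigma G=s\big(\T^d\setminus a(\T^d)\big)$$
tiles.

It remains to rearrange $U$ so that it meets every fiber once. Fix $\zeta\neq1$ in the kernel of $\beta$, and put $b(z)=\zeta a(z)$. Then $a$ and $b$ are Borel right inverses of $\beta$ with disjoint ranges. They are injective and carry Borel sets to Borel sets. Let
$$B=\T^d\setminus\big(a(\T^d)\cup b(\T^d)\big),\qquad C=\bigcup_{n\geq0}b^n(B),\qquad C'=\T^d\setminus C.$$
Since $C=B\sqcup b(C)$, we have $\T^d\setminus a(\T^d)=C\sqcup b(C')$. Hence
$$E=s(C)\cup\sigma^{-1}s(b(C'))$$
arises from $U$ by applying $\sigma^{-1}$ to one of two pieces, and so $E$ tiles. It has exactly one point over each $z$. For $z\in C$ this is $s(z)$, of mass $M(z)$. For $z\in C'$ it is $\sigma^{-1}s(b(z))$, of mass $p(b(z))M(b(z))$. Both masses are positive for almost every $z$. Theorem \ref{main} now applies, with $\lambda=P^{-1/2}$ on $\Omega$ and $\lambda=0$ elsewhere.
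\end{proof}

Combining this with Proposition \ref{atoms} gives the contrast found in \cite{BMPR}.

\begin{corollary}\label{contrast}
Every classical filter admits a generalized MSF wavelet. No filter with $\sup|m|^2<N$ admits one, and in particular no filter of an inflated fractal does.
\end{corollary}

\section{Wavelet subspaces as systems of imprimitivity for the Baumslag-Solitar group}
\label{bs}

Let $BS_A$ be the set $\Q_A\times\Z$ with the product $(q,k)(q',k')=(q+A^{-k}q',k+k')$. By \eqref{covariance}, the formula $W(q,k)=T_qD^k$ defines a unitary representation of $BS_A$, called the \emph{wavelet representation}. The quotient $BS_A/\Q_A\cong\Z$ is discrete. A \emph{system of imprimitivity} for $W$ based on it is therefore an orthogonal decomposition $L^2(\CS,\tau)=\bigoplus_{j\in\Z}\mathcal H_j$ such that
$$W(q,k)\mathcal H_j=\mathcal H_{j+k}\qquad(q\in\Q_A,\ j,k\in\Z).$$
The next statement combines Theorems 4.1 and 4.2 of \cite{BMPR}.

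\begin{theorem}\label{imprim}
For a wavelet $g\in L^2(\CS,\tau)$, the following are equivalent:
\begin{enumerate}
\item[(i)] $g$ is a generalized MSF wavelet.
\item[(ii)] The subspaces $\W_j$ form a system of imprimitivity for $W$.
\item[(iii)] Each $\W_j$ is invariant under $T_q$ for every $q\in\Q_A$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) implies (ii): By Theorem \ref{main}, $\W_j=L^2(\sigma^{-j}E)$, which each $T_q$ maps onto itself. Also $D^k\W_j=\W_{j+k}$.

(ii) implies (iii): Take $k=0$.

(iii) implies (i): Let $E=\{g\neq0\}$. Lemmas \ref{translates} and \ref{cancel} give $\W_0=L^2(E)$, so $\W_j=L^2(\sigma^{-j}E)$. Since $g$ is a wavelet, these subspaces are mutually orthogonal and span $L^2(\CS,\tau)$. This says that $E$ tiles.
\end{proof}

The inducing representation can be written down at once; compare \cite[Corollary 4.3]{BMPR} and \cite[Theorem 3.3]{DJS}.

\begin{corollary}
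If there is a generalized MSF wavelet with set $E$, then $W$ is unitarily equivalent to $\int_E^{\oplus}\operatorname{Ind}_{\Q_A}^{BS_A}\langle\,\cdot\,,\omega\rangle\,d\tau(\omega)$.
\end{corollary}

\begin{proof}
Since $L^2(\CS,\tau)=\bigoplus_jD^jL^2(E)$, the formula $(Vf)(\omega,j)=(D^{-j}f)(\omega)$, for $\omega\in E$, defines a unitary map onto $L^2(E;\ell^2(\Z))$. By \eqref{covariance},
$$(VW(q,k)f)(\omega,j)=\langle A^jq,\omega\rangle\,(Vf)(\omega,j-k).$$
For fixed $\omega$, this is the induced representation realized on $\ell^2(\Z)$.
\end{proof}

\begin{remark}
By Corollary \ref{contrast} and Theorem \ref{imprim}, a system of imprimitivity made of the wavelet subspaces of a single wavelet exists for every classical filter and for no fractal filter. The abstract and introduction of \cite{BMPR} state the negative assertion without mentioning wavelet subspaces, although Theorem 4.2 there includes that restriction. The restriction is necessary. Dutkay, Jorgensen and Silvestrov \cite[Theorem 3.3]{DJS} proved that a tiling set $E$ exists whenever $\log|m|$ is integrable and $|m|$ is not almost everywhere equal to $1$. This covers the Cantor filter $(1+z^2)/\sqrt2$ with $N=3$. The spaces $L^2(\sigma^{-j}E)$ then form a system of imprimitivity which comes from no single wavelet.
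\end{remark}

\end{document}
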